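\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\hs}{\mathfrak{h}}
\DeclareMathOperator{\ldiv}{ldiv}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pc}{Pc}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Divergence spectra]{Divergence spectra of relatively hyperbolic groups and Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the divergence spectrum of a relatively hyperbolic group from the spectra of its peripheral subgroups. For finitely generated groups the answer is exact after truncation at exponential growth, and for finitely presented one-ended groups it gives the whole spectrum. We also compute the lower divergence of every bi-infinite geodesic in a one-ended Coxeter group, and hence the divergence spectrum of the group. As a consequence, we prove the conjecture of Dani, Naqvi, Soroko and Thomas that the hypergraph index determines divergence and thickness.
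\end{abstract}

\maketitle

\section{Introduction}

The divergence of a group, introduced by Gersten \cite{Ger}, measures the cost of going around a ball. It has the same value on many groups. For instance, it is exponential for all finitely presented one-ended relatively hyperbolic groups \cite{Sis12}. Following a suggestion of Charney, Tran \cite{Tra} defined another quasi-isometry invariant, the divergence spectrum, and used it to distinguish some of these groups. In this paper we compute this invariant.

Here is an informal description. The lower divergence $\ldiv_\alpha(r)$ of a bi-infinite geodesic $\alpha$, defined by Charney--Sultan \cite{CS}, is the least cost of going around a ball of radius $r$ centered anywhere on $\alpha$. The divergence spectrum $S_G$ is the set of growth types of these functions for the Morse geodesics in a Cayley graph of $G$.

Tran proved two theorems on the spectrum of a relatively hyperbolic group $G$. If the peripheral subgroups have one-ended Cayley graphs with the geodesic extension property, then each member of $S_G$ is at least exponential or at most the largest peripheral divergence \cite[Theorem 1.1]{Tra}. If the spectrum of a peripheral subgroup consists of subexponential functions, then it is contained in $S_G$ \cite[Theorem 1.2]{Tra}. These results do not say which other functions occur. Our first theorem does, with no assumption on the geometry of the peripheral subgroups. We write $f\wedge g$ for the pointwise minimum.

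\begin{thm}\label{i1}
Let $G$ be an infinite finitely generated group which is hyperbolic relative to proper subgroups $P_1,\dots,P_n$, and let
\[\LL=\bigl\{\,f_1\wedge\dots\wedge f_n \bigm| f_i\in S_{P_i}\cup\{\infty\}\,\bigr\}.\]
\begin{enumerate}
\item For each $\varphi\in S_G$ there is $f\in\LL$ with $f\wedge 2^r\preceq\varphi\preceq f$.
\item For each $f\in\LL$ there is $\varphi\in S_G$ with $f\wedge 2^r\preceq\varphi\preceq f$.
\item If $G$ is finitely presented and one-ended, then $S_G=\{\,f\wedge 2^r\mid f\in\LL\,\}$.
\end{enumerate}
\end{thm}

In particular, $S_G$ and $\LL$ always have the same subexponential members. Part (1) implies the first theorem of Tran, and part (2) implies the second. In general the peripheral spectra cannot decide between the two bounds. A free group of rank two and a closed hyperbolic surface group are both hyperbolic relative to an infinite cyclic subgroup, so $\LL=\{\infty\}$, and their spectra are $\{\infty\}$ and $\{2^r\}$.

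A Morse geodesic of $G$ may visit infinitely many peripheral cosets, each for a finite time. The main new step is to assemble these visits into a single Morse geodesic of each $P_i$. The construction works in any group and also gives the following.

\begin{thm}\label{i2}
The divergence spectrum of a finitely generated group is closed under finite minima.
\end{thm}

As an application of his results, Tran constructed right-angled Coxeter groups $G_{\Omega_d}$ with pairwise different spectra \cite[Theorem 1.3]{Tra}. We compute the spectrum of every one-ended Coxeter group, right-angled or not. Levcovitz \cite{Lev19} and Dani--Naqvi--Soroko--Thomas \cite{DNST} attach to a Coxeter system $(W,S)$ a sequence $\Lambda_0,\Lambda_1,\dots$ of families of subsets of $S$, which can be read off from the diagram. We recall it in Section~\ref{walls}, together with the hypergraph index $h$, and we single out the \emph{thick} members of $\Lambda_k$. Let $c$ be the least $k$ with $\Lambda_{k+1}\subset\Lambda_k$. The \emph{level} of a bi-infinite geodesic in the Cayley graph of $(W,S)$ is the least $k$ such that it has arbitrarily long subpaths whose labels all lie in one thick member of $\Lambda_k$. The level is $\infty$ if there is no such $k$.

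\begin{thm}\label{i3}
Let $(W,S)$ be a Coxeter system with $S$ finite.
\begin{enumerate}
\item A geodesic of finite level $k$ has lower divergence $r^{k+1}$. A geodesic of infinite level has lower divergence $2^r$ or $\infty$.
\item The subexponential members of $S_W$ are exactly $r^2,r^3,\dots,r^{c+1}$.
\item If $W$ is one-ended, then
\[S_W=\begin{cases}\{r^2,\dots,r^{h+1}\}&\text{if }h<\infty,\\
\{r^2,\dots,r^{c+1}\}\cup\{2^r\}&\text{if }h=\infty.\end{cases}\]
\end{enumerate}
(The list of powers is empty when $c=0$.)
\end{thm}

For example, the spectrum of $G_{\Omega_d}$ is $\{r^2,\dots,r^d,2^r\}$. Since lower divergence bounds divergence from below, we also obtain the following statement, which is Conjecture 1.5 of \cite{DNST}.

\begin{thm}\label{i4}
For a one-ended Coxeter group $W$ and an integer $k\geq0$, the following are equivalent: $(W,S)$ has hypergraph index $k$; $W$ is strongly thick of order $k$; $W$ has divergence $r^{k+1}$.
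\end{thm}

We remark on the closest earlier work. Levcovitz \cite{Lev22} proved Theorem~\ref{i4} for right-angled groups, using disk diagrams to bound the divergence of a suitable periodic geodesic. Particular right-angled examples were treated earlier in \cite{DT,Tra16}. The upper bounds in Theorem~\ref{i4} are proved in \cite{DNST}, and we use them. That paper also proves the lower bounds for $k\leq1$ and for certain families of examples. Theorem~\ref{i3}(1) includes the statement that a geodesic is Morse exactly when its level is positive. This is due to Cordes--Levcovitz \cite{CL} for affine-free groups and to Cashen--Chu--Tao \cite{CCT} in general. Our lower bound is independent of these arguments, and rests on a pigeonhole argument for the heights of walls.

The paper is organized as follows. Section~\ref{prelim} contains general estimates on detours. Theorem~\ref{i2} is proved in Section~\ref{families} and Theorem~\ref{i1} in Section~\ref{relhyp}. Section~\ref{walls} prepares the tools on Coxeter groups, and Section~\ref{cox} contains the proofs of Theorems~\ref{i3} and~\ref{i4}.

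\section{Preliminaries}\label{prelim}

In this section, we fix notation and extend lower divergence to families of quasi-geodesics.

For functions $f,g\colon[0,\infty)\to[0,\infty]$ we write $f\preceq g$ if there are $A,B,C>0$ with $f(r)\leq Ag(Br)+Cr$ for all large $r$. We write $f\sim g$ if $f\preceq g\preceq f$. We identify equivalent functions and use non-decreasing representatives, so that $\wedge$ is well defined. The empty minimum is $\infty$. A function $f$ is \emph{superlinear} if $f(r)/r\to\infty$, and \emph{subexponential} if for each $a>1$ we have $f(r)<a^r$ for large $r$.

All spaces are Cayley graphs for finite generating sets. Paths are edge paths, parametrized by arc length with vertices at integer times. We write $\abs{p}$ for the length of $p$ and $N_D(\cdot)$ for the closed $D$--neighborhood. For $K\geq1$, a \emph{$K$--quasi-geodesic} is a path $\gamma$ with $\abs{s-t}\leq Kd(\gamma(s),\gamma(t))+K$ for all integers $s,t$ in its domain.

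\begin{defn}
A family $\FF$ of $K$--quasi-geodesics is \emph{uniformly Morse} if for each $K'$ there is $D$ such that, for $\gamma\in\FF$, each $K'$--quasi-geodesic from $\gamma(s)$ to $\gamma(u)$ is at Hausdorff distance at most $D$ from $\gamma[s,u]$. For a single quasi-geodesic this is the usual Morse property.
\end{defn}

\begin{defn}[\cite{CS,Tra}]
For a bi-infinite geodesic $\alpha$, let $\ldiv_\alpha(r)$ be the infimum, over all $t$, of the lengths of paths from $\alpha(t-r)$ to $\alpha(t+r)$ avoiding the open $r$--ball about $\alpha(t)$. The \emph{divergence spectrum} $S_G$ is the set of classes of the functions $\ldiv_\alpha$, where $\alpha$ runs over the Morse bi-infinite geodesics in a Cayley graph of $G$.
\end{defn}

The spectrum does not depend on the generating set \cite[Section 3]{Tra}.

\begin{defn}
An \emph{$r$--detour} of a path $\gamma$, \emph{centered at} $\gamma(t)$, is a path from $\gamma(s)$ to $\gamma(u)$, for some integers $s<t<u$, whose vertices are all at distance at least $r$ from $\gamma(t)$. Let $\Delta_\gamma(r)$ be the least length of an $r$--detour of $\gamma$, or $\infty$ if there is none. For a family $\FF$, put $\Delta_\FF=\inf_{\gamma\in\FF}\Delta_\gamma$.
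\end{defn}

These functions are non-decreasing. If the members of $\FF$ have bounded length, then $\Delta_\FF\sim\infty$.

\begin{lem}\label{shrink}
Let $p$ be an $r$--detour of a $K$--quasi-geodesic $\gamma$ centered at $\gamma(t)$, and let $\sigma$ be a subpath of $\gamma[t-r,t+r]$ of even length $2m>0$. Then the endpoints of $\sigma$ are joined by a path of length at most $(K+1)\abs{p}+K$ which stays at distance at least $m/K-1$ from the midpoint of $\sigma$. If $\gamma$ is a geodesic, these bounds can be replaced by $2\abs{p}$ and $m$.
\end{lem}

\begin{proof}
The path $p$ stays at distance at least $m$ from the midpoint of $\sigma$. Extend it along $\gamma$ to the endpoints of $\sigma$. This adds at most $K\abs{p}+K$ edges, and at most $\abs{p}$ if $\gamma$ is a geodesic.
\end{proof}

In particular, $\Delta_\alpha\sim\ldiv_\alpha$ for each bi-infinite geodesic $\alpha$.

\begin{lem}\label{transfer}
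Let $\Phi$ be a quasi-isometric embedding between Cayley graphs, and let $\gamma,\gamma'$ be $K$--quasi-geodesics with $\Phi(\gamma)\subset N_D(\gamma')$. Then $\Delta_{\gamma'}(r)\leq C\Delta_\gamma(Cr)$ for $r\geq1$, where $C$ depends only on $K$, $D$ and the constants of $\Phi$.
\end{lem}

\begin{proof}
For each integer $v$ in the domain of $\gamma$, let $\gamma'(\theta(v))$ be a vertex of $\gamma'$ nearest to $\Phi\gamma(v)$. Then $\theta$ is a quasi-isometric embedding of an interval of $\mathbb Z$ into $\mathbb Z$ with controlled constants, so it is coarsely monotone. Let $p$ be a $Cr$--detour from $\gamma(s)$ to $\gamma(u)$ centered at $\gamma(t)$. If $C$ is large, $\theta(t)$ lies strictly between $\theta(s)$ and $\theta(u)$. Join $\gamma'(\theta(s))$, the images of the successive vertices of $p$, and $\gamma'(\theta(u))$ by geodesics. These have bounded length. For large $C$ the result is an $r$--detour centered at $\gamma'(\theta(t))$, of length at most $C\abs{p}$.
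\end{proof}

The next lemma is essentially due to Arzhantseva--Cashen--Gruber--Hume \cite{ACGH}.

\begin{lem}\label{morse}
\begin{enumerate}
\item If $\alpha$ is a Morse bi-infinite geodesic, then $\Delta_\alpha$ is superlinear.
\item A family $\FF$ of $K$--quasi-geodesics with $\Delta_\FF$ superlinear is uniformly Morse.
\item A Morse bi-infinite quasi-geodesic $\gamma$ is at finite Hausdorff distance from a Morse bi-infinite geodesic $\alpha$, and $\Delta_\gamma\sim\Delta_\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is contained in \cite[Theorem 1.5]{ACGH}.

For (2), let $p$ be a $K'$--quasi-geodesic with the same endpoints as a subpath $\sigma$ of a member of $\FF$. Let $\sigma(t)$ be a vertex at maximal distance $R$ from $p$, and assume $R\geq1$. Travel along $\sigma$ from $\sigma(t)$ for time $\lceil 2KR+K\rceil$ in both directions, stopping early at an endpoint. Join the two vertices reached to $p$ by shortest paths. Together with a subpath of $p$, these form an $R$--detour of length at most $C(K,K')R$. Hence $R$ is bounded in terms of $\FF$ and $K'$. The points of $p$ nearest to consecutive vertices of $\sigma$ are then joined by subpaths of $p$ of bounded length. These cover $p$, so $p$ is also close to $\sigma$.

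For (3), take a subsequential limit of geodesics from $\gamma(-m)$ to $\gamma(m)$ and apply Lemma~\ref{transfer} in both directions.
\end{proof}

The last lemma of this section is the analogue for geodesics of \cite[Lemma 6.15]{Sis12}.

\begin{lem}\label{fp}
Let $\alpha$ be a bi-infinite geodesic in a finitely presented group. Then $\Delta_\alpha\preceq2^r$ or $\Delta_\alpha\sim\infty$. If the group is one-ended, then $\Delta_\alpha\preceq 2^r$.
\end{lem}

\begin{proof}
Let $r$ be a positive integer for which there is an $r$--detour $p$, centered at $o=\alpha(t)$. We may assume that $p$ joins the endpoints $x,y$ of $\sigma=\alpha[t-r,t+r]$. With coefficients mod $2$, the cycle $\sigma+p$ is a sum of cycles of length at most $m$, where $m$ depends only on the presentation. Let $z$ be the sum of those summands which have a vertex at distance less than $r$ from $o$. The chain $z+\sigma$ lies in $N_{r+m}(o)$ and has boundary $x+y$. It is also the sum of $p$ and the other summands, so it has no vertex at distance less than $r$ from $o$. Thus it contains an embedded $r$--detour, whose length is at most the number of vertices of $N_{r+m}(o)$.

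Therefore $\Delta_\alpha\preceq2^r$ if $\Delta_\alpha$ is finite everywhere, as it is in a one-ended group. Otherwise $\Delta_\alpha$ is eventually infinite.
\end{proof}

\section{The divergence spectrum and families of geodesics}\label{families}

In this section, we show that the spectrum contains the lower divergence of a family of geodesic segments as soon as it is superlinear and the segments are arbitrarily long. We work in a Cayley graph of a finitely generated group $G$. The first lemma lets us attach segments without backtracking.

\begin{lem}\label{turn}
Let $\FF$ be a uniformly Morse family of geodesics. For each $K$ there is $K'$ with the following property. Let $\sigma$ be a geodesic whose finite subpaths belong to $\FF$, divided by a vertex $x$ into two paths $\sigma^+,\sigma^-$ issuing from $x$. Let $\tau$ be a finite or infinite $K$--quasi-geodesic issuing from $x$. Then one of $\tau\cup\sigma^+$ and $\tau\cup\sigma^-$ is a $K'$--quasi-geodesic.
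\end{lem}

\begin{proof}
For a vertex $z\in\sigma$, let $\tau(a_z)$ be a vertex of $\tau$ nearest to $z$. The path $\tau[0,a_z]$ followed by a geodesic to $z$ is a $(2K+1)$--quasi-geodesic. Indeed, for $y$ on the first part and $y'$ on the second, $d(y',\tau(a_z))\leq d(y,y')$, and so $d(y,\tau(a_z))\leq2d(y,y')$. Hence $\tau[0,a_z]$ lies within a distance $D=D(\FF,K)$ of the part of $\sigma$ between $x$ and $z$.

A vertex within $D$ of both $\sigma^+$ and $\sigma^-$ is within $2D$ of $x$. So, with $A=2KD+K$, we have $\min\{a_z,a_{z'}\}\leq A$ for all $z\in\sigma^+$ and $z'\in\sigma^-$. Thus on one of the two halves, say $\sigma^+$, we always have $a_z\leq A$. For $y=\tau(a)$ and $z=\sigma^+(b)$ this gives $b\leq d(y,z)+A$. Also $a\leq K\bigl(d(y,z)+b\bigr)+K$, and the lemma follows.
\end{proof}

\begin{prop}\label{realize}
Let $\FF$ be a family of geodesics whose lengths are not bounded. If $\Delta_\FF$ is superlinear, then $\Delta_\FF\in S_G$.
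\end{prop}

\begin{proof}
We may assume that $\FF$ is closed under translation, reversal and passing to subpaths. It is uniformly Morse by Lemma~\ref{morse}. Let $K_1$ be given by Lemma~\ref{turn} for $K=1$, and fix an integer $\lambda\geq4K_1$. By Lemma~\ref{shrink}, for each $j\geq1$ there is $\sigma_j\in\FF$ of length $4\lambda^j$ such that \emph{both} halves $\sigma$ of $\sigma_j$ satisfy
\begin{equation}\label{witness}
\Delta_\sigma(\lambda^j)\leq2\Delta_\FF(2\lambda^j).
\end{equation}
If the right side is infinite, any member of this length will do.

Let $\tau_1$ be a half of $\sigma_1$. Given $\tau_j$, translate $\sigma_{j+1}$ so that its midpoint is the terminal vertex of $\tau_j$, and choose a half $\tau_{j+1}$ such that $\tau_j\tau_{j+1}$ is a $K_1$--quasi-geodesic. We claim that the ray $\tau_1\tau_2\cdots$ is a $3K_1$--quasi-geodesic. Consider a subpath which ends in $\tau_j$ and begins before $\tau_{j-1}$. It consists of a path of length $a\leq2\abs{\tau_{j-1}}/\lambda$ followed by a $K_1$--quasi-geodesic of length $b\geq\abs{\tau_{j-1}}$. Then $a\leq b/2K_1$, and the distance between its endpoints is at least
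\[\frac{b}{K_1}-1-a\geq\frac{a+b}{3K_1}-1.\]
This proves the claim.

By local finiteness, the initial vertex of $\tau_1$ lies on a bi-infinite geodesic whose finite subpaths belong to $\FF$. By Lemma~\ref{turn}, it has a half $\tau_0$ such that $\gamma=\tau_0\tau_1\tau_2\cdots$ is a bi-infinite $K_2$--quasi-geodesic for some $K_2$.

If $\lambda^{j-1}<r\leq\lambda^j$, then \eqref{witness} gives $\Delta_\gamma(r)\leq2\Delta_\FF(2\lambda r)$. For the opposite bound, note that each finite subpath of $\gamma$ has at least a quarter of its length in one piece. This is clear if it meets at most four pieces. Otherwise, if it ends in $\tau_j$, divide it into its parts in $\tau_0$, in $\tau_1\cdots\tau_{j-2}$, in $\tau_{j-1}$ and in $\tau_j$; the second part is no longer than the third. So a subpath of length $8m$ contains a member of $\FF$ of length $2m$, and Lemma~\ref{shrink} gives
\[\Delta_\FF(m/K_2-1)\leq(K_2+1)\Delta_\gamma(4m)+K_2.\]
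Thus $\Delta_\gamma\sim\Delta_\FF$. By Lemma~\ref{morse}, $\gamma$ is Morse and $\Delta_\gamma\in S_G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{i2}]
Let $\alpha,\beta$ be Morse bi-infinite geodesics. By Lemma~\ref{morse}(1), Proposition~\ref{realize} applies to $\FF=\{\alpha,\beta\}$, and $\Delta_\FF=\Delta_\alpha\wedge\Delta_\beta$.
\end{proof}

\section{The spectrum of a relatively hyperbolic group}\label{relhyp}

In this section, $G$ and $P_1,\dots,P_n$ are as in Theorem~\ref{i1}. The $P_i$ are finitely generated. We choose a Cayley graph $X$ of $G$ which contains a Cayley graph $X_i$ of each $P_i$. For a peripheral coset $Y=gP_i$, let $\pi_Y\colon G\to Y$ be a nearest point projection. We begin with the known facts that we need.

\begin{lem}\label{known}
The inclusions $X_i\to X$ are quasi-isometric embeddings, and there are integers $L\geq\epsilon\geq1$ such that the following hold.
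\begin{enumerate}
\item For all $K,D$ there is $D'$ such that, for all peripheral cosets $Y\neq Y'$, each $K$--quasi-geodesic with endpoints in $N_D(Y)$ lies in $N_{D'}(Y)$, and $N_D(Y)\cap N_D(Y')$ has diameter at most $D'$.
\item If $d(\pi_Yx,\pi_Yy)\geq L$, then each geodesic from $x$ to $y$ passes within $L$ of $\pi_Yx$ and of $\pi_Yy$. Hence $d(\pi_Yx,\pi_Yy)\leq d(x,y)+2L$ for all $x,y$.
\item Let a geodesic $\sigma$ and a path $p$ have the same endpoints. Then each subpath of $\sigma$ at distance more than $L\log_2\abs{p}+L$ from $p$ lies in $N_\epsilon(Y)$ for some peripheral coset $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion and (1) are in \cite[Theorem 4.1, Lemma 4.15]{DS}, and (2) is in \cite[Section 1]{Sis13}. In (3), the subpath contains no transition point of $\sigma$ by \cite[Lemma 8.27]{Tra15}. By \cite[Lemma 8.10]{Hru}, all of its points are then deep in a single coset.
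\end{proof}

\begin{lem}\label{log}
There is $L_1\geq L$ such that, if $p$ is a path from $x$ to $y$ and $d(\pi_Yx,\pi_Yy)\geq L_1$, then $d(\pi_Yy,p)\leq L\log_2\abs{p}+L_1$.
\end{lem}

\begin{proof}
Choose $L'\geq L$ so that geodesics with endpoints in $N_L(Y)$ lie in $N_{L'}(Y)$. Choose a positive integer $D$ larger than the diameters of all the sets $N_{L'}(Y)\cap N_{L'}(Y')$ with $Y\neq Y'$, and put $L_1=D+4L$.

Let $\sigma$ be a geodesic from $x$ to $y$, and let $w$ be its last vertex in $N_L(Y)$. Some vertex $w'$ of $\sigma$ is within $L$ of $\pi_Yy$, and
\[d(w',y)\leq L+d(y,Y)\leq2L+d(w,y).\]
So $d(w,\pi_Yy)\leq3L$. Since $\sigma$ also passes within $L$ of $\pi_Yx$, it has $D$ edges immediately before $w$ which lie in $N_{L'}(Y)$.

If the conclusion fails, then $d(w,p)>L\log_2\abs{p}+L+D$. So $\sigma$ has a subpath of length $2D$ centered at $w$, and this lies in some $N_\epsilon(Y')$ by Lemma~\ref{known}(3). Its first half forces $Y'=Y$. Its second half then contradicts the choice of $w$.
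\end{proof}

We now compare a Morse geodesic with the family of its peripheral excursions. The idea of pushing a short detour into a peripheral coset is used in \cite[Section 5]{Tra} for geodesics which stay near one coset.

\begin{prop}\label{excursion}
Let $\alpha$ be a Morse bi-infinite geodesic in $X$, and let $\eta\geq\epsilon$. Let $\FF_i$ be the family of geodesic segments $\sigma$ of $X_i$ such that, for some $g\in G$, both endpoints of $g\sigma$ lie in $N_\eta(\alpha)$. Put $f=\Delta_{\FF_1}\wedge\dots\wedge\Delta_{\FF_n}$, where $\Delta_{\FF_i}$ is computed in $X_i$. Then $f\wedge2^r\preceq\Delta_\alpha\preceq f$.
\end{prop}

\begin{proof}
The paths $g\sigma$ are uniform quasi-geodesics of $X$. Since $\alpha$ is Morse, there is $D$ with the following property: if the endpoints of $g\sigma$ are within $\eta$ of $\alpha(s)$ and $\alpha(u)$, then $g\sigma$ is at Hausdorff distance at most $D$ from $\alpha[s,u]$. Lemma~\ref{transfer} now gives $\Delta_\alpha\preceq f$.

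For the lower bound, let $r$ be a large integer and let $p$ be a $4r$--detour centered at $o=\alpha(t)$. Either $\abs{p}\geq2^{(r-L_1)/L-1}$, or
\[L\log_2(2\abs{p})+L_1<r.\]
Assume the latter. The segment $\alpha[t-2r,t+2r]$ is at distance at least $2r$ from $p$, so it lies in $N_\epsilon(Y)$ for some $Y=gP_i$. By Lemma~\ref{shrink}, its endpoints $x,y$ are joined by a path $p'$ with $\abs{p'}\leq2\abs{p}$ and $d(o,p')\geq2r$.

Each vertex $z\in p'$ satisfies $d(\pi_Yz,o)>r$. Otherwise $d(\pi_Yx,\pi_Yz)\geq r-\epsilon\geq L_1$. Lemma~\ref{log}, applied to the part of $p'$ from $x$ to $z$, would give $d(\pi_Yz,p')<r$, and so $d(o,p')<2r$.

Join the projections of consecutive vertices of $p'$ by geodesics of $gX_i$. We obtain a path $p''$ in $gX_i$ from $\pi_Yx$ to $\pi_Yy$ with $\abs{p''}\leq C\abs{p}$ and $d(o,p'')\geq r-C$, where $C$ is uniform. Let $g\sigma$ be a geodesic of $gX_i$ with the same endpoints. Then $\sigma\in\FF_i$, and $g\sigma$ has a vertex within $D$ of $o$. Distances in $gX_i$ are at least those in $X$, so $g^{-1}p''$ is an $(r-C-D)$--detour of $\sigma$ in $X_i$. We have shown that
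\[\Delta_\alpha(4r)\geq\min\bigl\{2^{(r-L_1)/L-1},\ C^{-1}f(r-C-D)\bigr\}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{i1}]
(1) Let $\varphi=\Delta_\alpha$ with $\alpha$ Morse, and apply Proposition~\ref{excursion}. Each $\Delta_{\FF_i}$ dominates $\Delta_\alpha$, so it is superlinear. If the lengths in $\FF_i$ are bounded, then $\Delta_{\FF_i}\sim\infty$. Otherwise $\Delta_{\FF_i}\in S_{P_i}$ by Proposition~\ref{realize}. Hence $f\in\LL$.

(2) By Theorem~\ref{i2}, it is enough to treat the cases $f\in S_{P_i}$ and $f=\infty$.

Let $f=\Delta_\beta$, computed in $X_i$, for a Morse bi-infinite geodesic $\beta$ of $X_i$. By Lemma~\ref{known}(1), a quasi-geodesic of $X$ with endpoints on $\beta$ is uniformly close to a quasi-geodesic of $X_i$ with the same endpoints and controlled constants. So $\beta$ is Morse in $X$. Choose $\eta\geq\epsilon$ and a Morse geodesic $\alpha$ of $X$ at Hausdorff distance at most $\eta$ from $\beta$, and form the families $\FF_j$. The segments of $\beta$ belong to $\FF_i$, so $\Delta_{\FF_i}\leq\Delta_\beta$. Conversely, let $\sigma\in\FF_j$ be long, with $g$ as in the definition of $\FF_j$. The endpoints of $g\sigma$ lie in $gP_j\cap N_{2\eta}(P_i)$, so $gP_j=P_i$. Then $g\sigma$ is a geodesic of $X_i$ in a uniform neighborhood of $\beta$. By Lemma~\ref{transfer}, $\Delta_{\FF_1}\wedge\dots\wedge\Delta_{\FF_n}\sim\Delta_\beta$. Proposition~\ref{excursion} shows that $\varphi=\Delta_\alpha$ is as required.

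Now let $f=\infty$. By \cite[Corollaries 1.7 and 4.5]{Osi}, there is a two-ended subgroup $E$ such that $G$ is hyperbolic relative to $P_1,\dots,P_n,E$. As above, there is a Morse bi-infinite geodesic $\alpha$ at finite Hausdorff distance from $E$. By Lemma~\ref{known}(1) for the enlarged collection, the families $\FF_1,\dots,\FF_n$ of $\alpha$ have bounded lengths. So $\Delta_\alpha\succeq2^r$.

(3) By Lemma~\ref{fp}, each $\varphi\in S_G$ satisfies $\varphi\preceq2^r$. The inequalities in (1) and (2) therefore say that $\varphi\sim f\wedge2^r$.
\end{proof}

\section{Walls and hypergraphs of Coxeter systems}\label{walls}

In this section, we recall the geometry of a Coxeter system $(W,S)$ with $S$ finite, and we relate its walls to the families $\Lambda_k$. Standard facts can be found in \cite{AB,Dav}.

A subset $T\subset S$ is \emph{spherical} if $W_T=\langle T\rangle$ is finite. Its \emph{components} are those of its Coxeter diagram, and it is \emph{irreducible} if it has just one. We write $T^\perp$ for the set of elements of $S\setminus T$ which commute with all of $T$. A conjugate of $W_T$ is a \emph{parabolic subgroup} of \emph{rank} $\abs{T}$. We use the following facts.

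\begin{enumerate}
\item[(P1)] Each subset $A\subset W$ lies in a smallest parabolic subgroup $\Pc(A)$. A parabolic subgroup contained in $gW_Eg^{-1}$ has the form $g'W_Tg'^{-1}$ with $T\subset E$ and $g'\in gW_E$. In particular, nested parabolic subgroups of the same rank are equal.
\item[(P2)] If $T$ is irreducible and nonspherical and $gW_Tg^{-1}=W_{T'}$, then $T'=T$ and $g\in W_{T\cup T^\perp}$ (see \cite{Deo} and \cite[Section 3.1]{Kra}).
\end{enumerate}
So an irreducible infinite parabolic subgroup $Q=gW_Tg^{-1}$ has a well-defined \emph{type} $T$, and $Q^*=gW_{T\cup T^\perp}g^{-1}$ depends only on $Q$.

Each reflection has a \emph{wall} in the Cayley graph, which divides $W$ into two half-spaces. We identify a wall with its reflection. A path is geodesic exactly when it crosses no wall twice. A coset $gW_T$ is convex, and the walls dividing it are those in $gW_Tg^{-1}$. Two distinct walls \emph{cross} if all four intersections of their half-spaces are nonempty, or equivalently if their product has finite order. Otherwise they are \emph{parallel}.

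A \emph{chain} is a sequence of walls bounding strictly nested half-spaces. Pairwise parallel walls crossed by a geodesic form a chain, in the order of crossing. A coset $gW_T$ divided by the first and last walls of a chain is divided by all of them. Hence:
\begin{enumerate}
\item[(P3)] A parabolic subgroup containing the first and last walls of a chain contains the whole chain.
\end{enumerate}

As in \cite{DJ}, we fix a torsion-free normal subgroup of finite index $\nu$ in $W$. The \emph{color} of a wall is its image in the quotient. Distinct walls of the same color are parallel.

Finally, let $B$ be the bilinear form of the geometric representation, with simple roots $e_s$. The half-space of a root $a$ is $\hs(a)=\{w\mid w^{-1}a\text{ is positive}\}$. The wall of $a$ lies in $W_T$ exactly when $a$ is supported on $T$. The walls of $a$ and $b$ cross exactly when $\abs{B(a,b)}<1$, and $\hs(a)\subset\hs(b)$ implies $B(a,b)\geq1$. On pairs of roots, $B$ takes only finitely many values in $(-1,1)$ \cite{BH}. Let $V$ consist of these values and $0$.

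\begin{rem}\label{finite}
Only finitely many positive roots have coefficient sum below a given bound. Indeed, a positive root $a$ has $B(a,e_s)>0$ for some $s$. If $a$ is not simple, then $sa$ is positive and its coefficient sum is smaller by $2B(a,e_s)$. This amount is bounded away from $0$ because $V$ is finite.
\end{rem}

\begin{defn}
A subset $T\subset S$ is \emph{wide} if it has two nonspherical components, or an affine component of rank at least $3$. In this case we also call the conjugates of $W_T$ wide.
\end{defn}

The next lemma is close in spirit to results of Caprace \cite{Cap} and to the Grid Lemma of Caprace--Marquis \cite{CM}. We give a direct proof of the form that we need. The normalization of the vector $u$ comes from the theory of the imaginary cone (see \cite{Dye}).

\begin{lem}\label{cross}
Let $N=\abs{V}^{\abs{S}}+1$, and let $C$ be a chain of $N$ walls. Let $Z(C)$ be the parabolic closure of the set of walls which cross every wall of $C$. Then $C$ contains two walls whose parabolic closure $Q=Q(C)$ is irreducible and infinite, and such that $Z(C)\leq Q^*$, with $Q^*$ wide whenever $Z(C)$ is infinite.
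\end{lem}

\begin{proof}
Choose roots $a_1,\dots,a_N$ for the walls of $C$ with $\hs(a_1)\subset\dots\subset\hs(a_N)$. Let $R$ be the set of roots whose walls cross every wall of $C$. The span of $R$ has a basis of at most $\abs{S}$ elements of $R$, on which each $B(a_i,\cdot)$ takes values in $V$. So there are $i<j$ such that $u=a_j-a_i$ is orthogonal to $R$. Put $a=a_j$ and $b=-a_i$. Then $u=a+b$ and $B(a,b)\leq-1$.

Let $Q$ be the parabolic closure of the walls of $a$ and $b$. After a translation, $Q=W_T$. The two reflections generate an infinite group, so they lie in the same irreducible factor of $W_T$. By minimality, $T$ is irreducible and nonspherical. An edge of $W_T$ crossing the wall of $a$ has an endpoint in $\hs(a)\cap\hs(b)$. Among the $w\in W_T\cap\hs(a)\cap\hs(b)$, choose one which minimizes the coefficient sum of $w^{-1}u$. This is possible by Remark~\ref{finite}. After a further translation, $w=1$. Now $a$ and $b$ are positive, and the support of $u$ is all of $T$ by the minimality of $Q$.

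We claim that $B(u,e_s)\leq0$ for all $s\in S$. For $s\notin T$ this is clear, with equality exactly when $s\in T^\perp$. If $e_s\in\{a,b\}$, then $B(u,e_s)=1+B(a,b)\leq0$. For the remaining $s\in T$, the roots $sa$ and $sb$ are positive, and the claim follows from the choice of $w$. Put $T_0=\{s\in T\mid B(u,e_s)=0\}$. By the claim, a root orthogonal to $u$ is supported on $T_0\cup T^\perp$. Hence
\[Z(C)\leq W_{T_0}\times W_{T^\perp}\leq Q^*.\]

Suppose that $Z(C)$ is infinite. If $T^\perp$ is nonspherical, then $Q^*$ is wide. Otherwise $T_0$ has a nonspherical component $J$. The least eigenvalue $\mu$ of the Gram matrix of $J$ satisfies $\mu\leq0$. By the Perron--Frobenius theorem, it has an eigenvector $z=\sum_{s\in J}z_se_s$ with all $z_s>0$. Writing $u=\sum u_se_s$, we get
\[0=B(u,z)=\mu\sum_{s\in J}u_sz_s+\sum_{s\in T\setminus J}u_sB(e_s,z).\]
All terms on the right are nonpositive, so they vanish. Since $T$ is irreducible, $J=T$, and $\mu=0$ shows that $T$ is affine. If $\abs{T}=2$, no wall of $W_T$ crosses the wall of $a$, and $Z(C)\leq W_{T^\perp}$ would be finite. So $\abs{T}\geq3$ and $Q^*$ is wide.
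\end{proof}

We now recall the hypergraphs of $(W,S)$.

\begin{defn}[\cite{Lev19,DNST}]
A \emph{slab} is a set $A\cup A^\perp$ contained in no wide subset, where $A$ is a minimal nonspherical set and $A^\perp$ is nonempty. Let $\Lambda_0$ consist of the maximal wide subsets and the slabs. Given $\Lambda_k$, consider the equivalence relation on it generated by having nonspherical intersection. For $E\in\Lambda_k$, let $\hat E$ be the union of the class of $E$, and put $\Lambda_{k+1}=\{\hat E\mid E\in\Lambda_k\}$.

We call a subset of $S$ \emph{thick} if it contains a maximal wide subset of $S$. The \emph{hypergraph index} $h$ is the least $k$ such that $S$ is a thick member of $\Lambda_k$, and is $\infty$ if there is none. A \emph{$k$--thick subgroup} is a conjugate of $W_E$ for a thick $E\in\Lambda_k$.
\end{defn}

A wide parabolic subgroup lies in a $0$--thick subgroup, and a $k$--thick subgroup lies in a $(k+1)$--thick one.

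For $W$ one-ended, the divergence $\Div_W(r)$ is the supremum, over pairs of points at distance $r$ from $1$, of their distance in the complement of the open $r$--ball about $1$. We use the following upper bound.

\begin{thm}[{\cite[Theorem 1.4(3)]{DNST}}]\label{upper}
If $W$ is one-ended and $h<\infty$, then $W$ is strongly thick of order at most $h$, and $\Div_W\preceq r^{h+1}$.
\end{thm}

\begin{lem}\label{hyper}
\begin{enumerate}
\item A member of $\Lambda_{k+1}$ which is not thick is a slab belonging to $\Lambda_k$.
\item There is a least $c$ with $\Lambda_{c+1}\subset\Lambda_c$. We have $\Lambda_j\subset\Lambda_c$ for all $j\geq c$. If $h<\infty$, then $c=h$.
\item If $E\in\Lambda_k$ is thick, then $W_E$ is one-ended and $\Div_{W_E}\preceq r^{k+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In a slab $A\cup A^\perp$ the set $A^\perp$ is spherical, so each nonspherical subset contains $A$. Hence distinct slabs have spherical intersection. By induction, a class with no thick member consists of a single slab.

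(2) Either $\Lambda_{k+1}=\Lambda_k$ or $\abs{\Lambda_{k+1}}<\abs{\Lambda_k}$, so $c$ exists. Each member of $\Lambda_{c+1}$ is the union of its own class in $\Lambda_c$. So two of them with nonspherical intersection are equal, and $\Lambda_j=\Lambda_{c+1}$ for $j>c$. If $h<\infty$, then $\Lambda_{h+1}=\{S\}\subset\Lambda_h$. Thus $c\leq h$, and $S\in\Lambda_h\subset\Lambda_c$ gives $h\leq c$.

(3) We prove one-endedness by induction, the case $k=0$ being clear. Let $W_E$ act without inversions on a tree with finite edge stabilizers. An infinite subgroup fixes at most one vertex. The class in $\Lambda_{k-1}$ with union $E$ has a thick member, whose group fixes a vertex $v$. Suppose that $F,F'$ are in this class, $W_F$ fixes $v$, and $F\cap F'$ is nonspherical. If $F'$ is thick, then $W_{F'}$ fixes a vertex, which must be $v$. If $F'=A\cup A^\perp$ is a slab, then $W_A$ fixes only $v$ and is normal in $W_{F'}$, so again $W_{F'}$ fixes $v$. Thus $W_E$ fixes $v$, and it is one-ended by Stallings' theorem.

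The members of $\Lambda_0$ contained in $E$ are members of $\Lambda_0(W_E,E)$. By induction, each member of $\Lambda_j$ contained in $E$ lies in a member of $\Lambda_j(W_E,E)$. So $(W_E,E)$ has hypergraph index at most $k$, and Theorem~\ref{upper} applies.
\end{proof}

\begin{lem}\label{envelope}
Fix $k$. To each irreducible infinite parabolic subgroup $Q$ contained in a $k$--thick subgroup one can assign a $(k+1)$--thick subgroup $\hat Q\geq Q^*$ with the following property. If $Q$ and $Q'$ lie in the same $k$--thick subgroup $P$, then $\hat Q=\hat Q'\geq P$.
\end{lem}

\begin{proof}
Write $Q=gW_Tg^{-1}$. By (P1) and (P2), $T$ lies in a thick $E\in\Lambda_k$. Any two members of $\Lambda_k$ containing $T$ are equivalent, so $\hat E$ depends only on $T$.

We have $T^\perp\subset\hat E$. To see this, assume that $T^\perp$ is nonempty and choose a minimal nonspherical $A\subset T$. The set $A\cup A^\perp$ contains $T^\perp$. It lies in a member of $\Lambda_0$, hence in a member of $\Lambda_k$, and this member is equivalent to $E$.

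By (P2), $\hat Q=gW_{\hat E}g^{-1}$ is therefore independent of $g$ and contains $Q^*$. If $Q\leq P=g'W_Fg'^{-1}$ with $F\in\Lambda_k$ thick, then by (P1) we may take $E=F$ and $g\in g'W_F$. So $\hat Q=g'W_{\hat F}g'^{-1}$, and the same holds for $Q'$.
\end{proof}

The last lemma passes from walls to labels. For $k=0$, compare \cite[Section 3]{CCT}.

\begin{lem}\label{labels}
Let $\alpha$ be a bi-infinite geodesic of level greater than $k$. Then there is $D$ such that each $k$--thick subgroup contains at most $D$ walls crossed by $\alpha$.
\end{lem}

\begin{proof}
Suppose not. Passing to walls of one color, we find arbitrarily long chains which are crossed by $\alpha$ and lie in $k$--thick subgroups. Apply Ramsey's theorem to the ranks of the parabolic closures of pairs of walls. For each $m>2N$ we obtain such a chain $H_1,\dots,H_m$ in which all these ranks agree. By (P3) and (P1), any two of its walls have the same parabolic closure $Q=\Pc(H_1,H_m)$. In particular, $Q(C)=Q$ for each subchain $C$ of $N$ walls. The type $T$ of $Q$ lies in a thick member of $\Lambda_k$.

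Let $\sigma$ be the subpath of $\alpha$ strictly between the edges crossing $H_N$ and $H_{m-N+1}$, so that $\abs{\sigma}\geq m-2N$. Let $H$ be a wall crossed by $\sigma$. If $H$ is parallel to one of the first $N$ walls and to one of the last $N$ walls, then $H\in Q$ by (P3). Otherwise $H\in Q^*$ by Lemma~\ref{cross}. The walls crossed by $\sigma$ generate a conjugate of $W_U$, where $U$ is the set of labels of $\sigma$. So this conjugate lies in $Q^*$.

Let $U'$ be the union of the nonspherical components of $U$. By (P1) and (P2), $U'\subset T\cup T^\perp$. If $T^\perp$ is spherical, then $U'\subset T$. Otherwise $T\cup T^\perp$ is wide. In both cases $U'$ lies in a thick member of $\Lambda_k$. Since $W_{U\setminus U'}$ is a finite direct factor of $W_U$, the number of edges of $\sigma$ with label outside $U'$ is bounded in terms of $(W,S)$. Letting $m\to\infty$, we see that $\alpha$ has level at most $k$, a contradiction.
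\end{proof}

\section{Divergence spectra of Coxeter groups}\label{cox}

In this section, we prove Theorems~\ref{i3} and~\ref{i4}. The main point is that, when a short path lies far from a base vertex, the walls near that vertex which it crosses lie in a single finite or thick subgroup.

Fix a vertex $o$. For a wall $H$, let $H^+$ be its half-space not containing $o$, and write $H<K$ if $K^+\subsetneq H^+$. If $H^+$ meets $K^+$, then $H$ and $K$ are equal, comparable or crossing.

\begin{defn}
The \emph{height} $\hgt(H)$ is the largest $m$ for which there is a chain $H_1<\dots<H_m=H$. For a finite path $p$, possibly a single vertex, put
\[\WW(p)=\{H\mid p\subset H^+\},\qquad \MM_\ell(p)=\{H\mid p\text{ crosses }H,\ \hgt(H)\leq\ell\}.\]
Let $\hgt(p)$ be the largest height of a wall in $\WW(p)$, or $0$ if there is none.
\end{defn}

The set $\WW(p)$ is finite and closed downwards. A longest chain in it has one wall of each height $1,\dots,\hgt(p)$. Its walls of a given color are totally ordered. For a vertex $v$ we have $\abs{\WW(v)}=d(o,v)$, so
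\begin{equation}\label{height}
d(o,v)/\nu\leq\hgt(v)\leq d(o,v).
\end{equation}

We call a set of walls \emph{$k$--small} if its parabolic closure is finite or lies in a $k$--thick subgroup. A $k$--small set is also $(k+1)$--small.

\begin{lem}\label{fixed}
Let $C\subset\WW(p)$ be a chain with heights $m+1,\dots,m+N$. Then $\MM_m(p)$ is $0$--small and lies in $Q(C)^*$.
\end{lem}

\begin{proof}
Let $H\in\MM_m(p)$ and $K\in C$. Then $H^+$ meets $K^+$. The heights exclude $K\leq H$, and $H<K$ would give $p\subset H^+$. So $H$ crosses $K$, and Lemma~\ref{cross} applies.
\end{proof}

\begin{prop}\label{key}
Let $M=(\nu+1)N$, and let $k,\ell\geq0$ and $q\geq1$ be integers. Let $p$ be a path with $\abs{p}\leq q^{k+1}$, each vertex of which has height at least $\ell+(k+1)Mq$. Then $\MM_\ell(p)$ is $k$--small.
\end{prop}

\begin{proof}
We use induction on $k$. Let $k=0$, and let $v$ be a vertex of $p$. All but at most $q$ walls of a longest chain in $\WW(v)$ belong to $\WW(p)$. So $\hgt(p)\geq\ell+(M-1)q\geq\ell+N$, and Lemma~\ref{fixed} applies.

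Let $k\geq1$. Cut $p$ into consecutive subpaths $p_1,\dots,p_n$ of length at most $q^k$, with $n\leq q$. For a nonempty interval $I\subset\{1,\dots,n\}$, let $p_I$ be the concatenation of the $p_i$ with $i\in I$. Then $\WW(p_I)=\bigcap_{i\in I}\WW(p_i)$.

\emph{Step 1: a gap in the heights.} Write $\WW_\chi$ for the part of $\WW$ of color $\chi$. If two paths share a vertex $v$, their sets $\WW_\chi$ are initial segments of the totally ordered set $\WW_\chi(v)$, so one contains the other. By induction on $\abs{I}$, each $\WW_\chi(p_I)$ equals $\WW_\chi(p_i)$ for some $i\in I$. Therefore $\hgt(p_I)$, if nonzero, is the height of the top wall of one of the at most $\nu q$ sets $\WW_\chi(p_i)$.

So one of the $\nu q+1$ ranges $(\ell+jN,\ell+(j+1)N]$, $0\leq j\leq\nu q$, contains none of the numbers $\hgt(p_I)$. We obtain $m\geq\ell$ with $m+N\leq\ell+Mq$ such that each interval $I$ is either \emph{low}, meaning $\hgt(p_I)\leq m$, or \emph{high}, meaning $\hgt(p_I)>m+N$.

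\emph{Step 2: blocks.} A \emph{block} is a maximal high interval or a low singleton. The blocks cover $\{1,\dots,n\}$. We attach an irreducible infinite parabolic subgroup $Q_I$ to each block $I$.

If $I$ is high, choose a chain $C_I\subset\WW(p_I)$ with heights $m+1,\dots,m+N$, and put $Q_I=Q(C_I)$. By Lemma~\ref{fixed}, $\MM_\ell(p_I)$ is $0$--small and lies in $Q_I^*$.

If $I$ is a low singleton, then no wall of $\WW(p_I)$ has height above $m$. Hence for each vertex $v\in p_I$,
\begin{equation}\label{low}
\{H\in\WW(v)\mid m<\hgt(H)\leq m+N\}\subset\MM_{m+N}(p_I).
\end{equation}
The vertices of $p_I$ have height at least $(m+N)+kMq$. So the left side contains two parallel walls, and the right side is $(k-1)$--small by induction. Thus $\MM_{m+N}(p_I)$ lies in a $(k-1)$--thick subgroup $P_I$. Let $Q_I$ be any irreducible infinite parabolic subgroup of $P_I$.

If there is only one block, we are done. Assume that there are at least two.

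\emph{Step 3: neighboring blocks.} Let $I,J$ be distinct blocks whose union is an interval, and let $v$ be a common vertex of $p_I$ and $p_J$. We claim that $Q_I$ and $Q_J$ lie in $(k-1)$--thick subgroups and that $\hat Q_I=\hat Q_J$. Here Lemma~\ref{envelope} is used with $k-1$ in place of $k$.

Suppose that both are low. By \eqref{low}, $P_I\cap P_J$ contains two parallel walls. If $Q$ is their parabolic closure, then $\hat Q_I=\hat Q=\hat Q_J$.

Suppose that $I$ is low and $J$ is high. Then $C_J\subset\WW(v)$, so \eqref{low} gives $C_J\subset P_I$. Hence $Q_I$ and $Q_J$ both lie in $P_I$.

Suppose that both are high. By maximality, $I\cup J$ is low. Let $H\in C_I$ and $K\in C_J$, so that $v\in H^+\cap K^+$. If $H$ and $K$ were equal or comparable, the smaller one would be a wall of $\WW(p_{I\cup J})$ of height above $m$. So they cross. Thus $Q_J\leq Z(C_I)\leq Q_I^*$, and $Q_I^*$ is wide by Lemma~\ref{cross}. Hence $Q_I$ and $Q_J$ lie in a common $(k-1)$--thick subgroup. This proves the claim.

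Any two blocks are linked by a sequence of such pairs, so all the $\hat Q_I$ are one and the same $k$--thick subgroup. It contains $Q_I^*$ for each high block and $P_I$ for each low block. Therefore it contains $\MM_\ell(p)$.
\end{proof}

\begin{lem}\label{lower}
A bi-infinite geodesic $\alpha$ of level greater than $k$ satisfies $\Delta_\alpha\succeq r^{k+2}$. If its level is infinite, then $\Delta_\alpha\succeq2^r$.
\end{lem}

\begin{proof}
Finite parabolic subgroups have bounded order. So, by Lemma~\ref{labels}, there is $D\geq1$ such that each $k$--small set contains at most $D$ walls crossed by $\alpha$.

Let $p$ be an $r$--detour centered at $o=\alpha(t)$. Measure heights from $o$, and put $\ell=\lfloor r/2\nu\rfloor$. By \eqref{height}, the vertices of $p$ have height at least $2\ell$, and the $\ell$ walls crossed by $\alpha[t,t+\ell]$ have height at most $\ell$. These walls separate the endpoints of $p$, so $p$ crosses all of them. If $(k+1)Mq\leq\ell$, then by Proposition~\ref{key} a subpath of $p$ of length at most $q^{k+1}$ crosses at most $D$ of them. Hence
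\[\abs{p}\geq(\ell/D-1)\,q^{k+1}.\]
The choice $q=\lfloor\ell/((k+1)M)\rfloor$ gives the first assertion.

Suppose that the level is infinite. By Lemma~\ref{hyper}(2), every $k$--small set is $c$--small, so one constant $D$ works for all $k$. Now take $q=2$ and $k+1=\lfloor\ell/2M\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{i3}]
(1) Let $\alpha$ have finite level $k$. There is a thick $E\in\Lambda_k$ such that, for each $r$, a subpath of $\alpha$ of length $2r$ lies in a coset of $W_E$. This coset is convex, so $\Delta_\alpha(r)\leq\Div_{W_E}(r)\preceq r^{k+1}$ by Lemma~\ref{hyper}(3). The lower bound is trivial for $k=0$ and follows from Lemma~\ref{lower} for $k\geq1$. For infinite level, combine Lemmas~\ref{lower} and~\ref{fp}.

(2) By (1) and Lemma~\ref{morse}, the Morse geodesics are those of positive level. By Lemma~\ref{hyper}(2), a finite level is at most $c$. It remains to find a geodesic of each level $k$ with $1\leq k\leq c$.

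We first observe the following. Let $E\subset S$, and let $T$ be the union of its nonspherical components. Then
\begin{equation}\label{essential}
T\subset F\subset E\text{ with $F$ thick}\quad\Longrightarrow\quad F=E.
\end{equation}
Indeed, $F$ contains a maximal wide set $A$. The set $A\cup(E\setminus T)$ has the same nonspherical components as $A$, so it is wide and equals $A$.

Now choose $E\in\Lambda_k\setminus\Lambda_{k-1}$. It is thick by Lemma~\ref{hyper}(1). We claim that $T$ lies in no thick $F\in\Lambda_{k-1}$. Write $E=\hat{E'}$ with $E'\in\Lambda_{k-1}$. The set $E'\cap T$ is nonspherical, so such an $F$ would be equivalent to $E'$. Then $F\subset E$, and \eqref{essential} gives $E=F\in\Lambda_{k-1}$, a contradiction.

In particular $T$ is not wide, so it is irreducible. By a theorem of Speyer \cite{Spe}, all powers of a word which lists each element of $T$ once are reduced. The bi-infinite repetition of this word labels a geodesic, and each long subpath of it has label set exactly $T$. So its level is $k$.

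(3) If $h<\infty$, then each geodesic has level at most $h=c$, and we are done by (1) and (2). If $h=\infty$, apply \eqref{essential} to $E=S$. It shows that $T$ lies in no thick member of any $\Lambda_k$. The same construction then gives a geodesic of infinite level. Since $W$ is one-ended, each such geodesic has lower divergence $2^r$ by Lemmas~\ref{lower} and~\ref{fp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{i4}]
The function $\Div_W$ is at least linear and dominates each member of $S_W$. If $h<\infty$, then Theorems~\ref{i3} and~\ref{upper} give $\Div_W\sim r^{h+1}$. A group which is strongly thick of order at most $j$ has divergence at most $r^{j+1}$ \cite[Corollary 4.17]{BD}. With Theorem~\ref{upper}, this shows that the order of strong thickness of $W$ is exactly $h$. If $h=\infty$, then $\Div_W\succeq2^r$, so $W$ is not strongly thick and its divergence is not polynomial. The three conditions are therefore equivalent.
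\end{proof}

\begin{exmp}
Let $d\geq2$. The group $G_{\Omega_d}$ of \cite{Tra} is finitely presented, one-ended, and hyperbolic relative to the Dani--Thomas group $G_{\Gamma_d}$. The latter is a one-ended right-angled Coxeter group with divergence $r^d$ \cite{DT}, so its hypergraph index is $d-1$. Theorems~\ref{i3} and~\ref{i1} give
\[S_{G_{\Gamma_d}}=\{r^2,\dots,r^d\},\qquad S_{G_{\Omega_d}}=\{r^2,\dots,r^d,2^r\}.\]
\end{exmp}

\begin{thebibliography}{DNST}

\bibitem[AB]{AB} P.~Abramenko and K.~S. Brown, \emph{Buildings: theory and applications}, Grad. Texts in Math. 248, Springer, 2008.

\bibitem[ACGH]{ACGH} G.~N. Arzhantseva, C.~H. Cashen, D.~Gruber and D.~Hume, \emph{Characterizations of Morse quasi-geodesics via superlinear divergence and sublinear contraction}, Doc. Math. 22 (2017).

\bibitem[BD]{BD} J.~Behrstock and C.~Dru\c{t}u, \emph{Divergence, thick groups, and short conjugators}, Illinois J. Math. 58 (2014).

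\bibitem[BH]{BH} B.~Brink and R.~B. Howlett, \emph{A finiteness property and an automatic structure for Coxeter groups}, Math. Ann. 296 (1993).

\bibitem[Cap]{Cap} P.-E. Caprace, \emph{Conjugacy of 2-spherical subgroups of Coxeter groups and parallel walls}, Algebr. Geom. Topol. 6 (2006).

\bibitem[CM]{CM} P.-E. Caprace and T.~Marquis, \emph{Open subgroups of locally compact Kac--Moody groups}, Math. Z. 274 (2013).

\bibitem[CCT]{CCT} C.~H. Cashen, M.~Chu and J.~Tao, \emph{Hyperbolic models and stability recognition for Coxeter groups}, arXiv:2608.17036.

\bibitem[CS]{CS} R.~Charney and H.~Sultan, \emph{Contracting boundaries of CAT(0) spaces}, J. Topol. 8 (2015).

\bibitem[CL]{CL} M.~Cordes and I.~Levcovitz, \emph{Connectivity of Coxeter group Morse boundaries}, 2025.

\bibitem[DNST]{DNST} P.~Dani, Y.~Naqvi, I.~Soroko and A.~Thomas, \emph{Divergence, thickness and hypergraph index for general Coxeter groups}, arXiv:2209.15254.

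\bibitem[DT]{DT} P.~Dani and A.~Thomas, \emph{Divergence in right-angled Coxeter groups}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem[Dav]{Dav} M.~W. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem[Deo]{Deo} V.~V. Deodhar, \emph{On the root system of a Coxeter group}, Comm. Algebra 10 (1982).

\bibitem[DJ]{DJ} A.~Dranishnikov and T.~Januszkiewicz, \emph{Every Coxeter group acts amenably on a compact space}, Topology Proc. 24 (1999).

\bibitem[DS]{DS} C.~Dru\c{t}u and M.~Sapir, \emph{Tree-graded spaces and asymptotic cones of groups}, Topology 44 (2005).

\bibitem[Dye]{Dye} M.~J. Dyer, \emph{Imaginary cone and reflection subgroups of Coxeter groups}, Dissertationes Math. 545 (2019).

\bibitem[Ger]{Ger} S.~M. Gersten, \emph{Quadratic divergence of geodesics in CAT(0) spaces}, Geom. Funct. Anal. 4 (1994).

\bibitem[Hru]{Hru} G.~C. Hruska, \emph{Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. 10 (2010).

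\bibitem[Kra]{Kra} D.~Krammer, \emph{The conjugacy problem for Coxeter groups}, Groups Geom. Dyn. 3 (2009).

\bibitem[Lev19]{Lev19} I.~Levcovitz, \emph{A quasi-isometry invariant and thickness bounds for right-angled Coxeter groups}, Groups Geom. Dyn. 13 (2019).

\bibitem[Lev22]{Lev22} I.~Levcovitz, \emph{Characterizing divergence and thickness in right-angled Coxeter groups}, J. Topol. 15 (2022).

\bibitem[Osi]{Osi} D.~V. Osin, \emph{Elementary subgroups of relatively hyperbolic groups and bounded generation}, Internat. J. Algebra Comput. 16 (2006).

\bibitem[Sis12]{Sis12} A.~Sisto, \emph{On metric relative hyperbolicity}, arXiv:1210.8081.

\bibitem[Sis13]{Sis13} A.~Sisto, \emph{Projections and relative hyperbolicity}, Enseign. Math. 59 (2013).

\bibitem[Spe]{Spe} D.~E. Speyer, \emph{Powers of Coxeter elements in infinite groups are reduced}, Proc. Amer. Math. Soc. 137 (2009).

\bibitem[Tra15]{Tra15} H.~C. Tran, \emph{Relative divergence of finitely generated groups}, Algebr. Geom. Topol. 15 (2015).

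\bibitem[Tra16]{Tra16} H.~C. Tran, \emph{Divergence of Morse geodesics}, Geom. Dedicata 180 (2016).

\bibitem[Tra]{Tra} H.~C. Tran, \emph{Divergence spectra and Morse boundaries of relatively hyperbolic groups}, arXiv:1611.05005.

\end{thebibliography}

\end{document}
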